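# A single continuous potential for every factor of a Gibbs measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yayama proved that a factor $\nu$ of a Gibbs measure for an almost additive potential is the unique equilibrium state, and a Gibbs measure, for a *sequence* of functions. We show that $\nu$ is always described by *one continuous function*, with no hypothesis on the factor map. This function has the same pressure and has $\nu$ as its unique equilibrium state. The upper Gibbs bound holds everywhere with constant $n^{1+o(1)}$, and both Gibbs bounds hold with constants independent of $n$ outside sets of small measure. The constant $n^{1+o(1)}$ cannot be replaced by $O(n)$. If $\nu$ is quasi-Bernoulli, both bounds hold everywhere with arbitrarily slowly growing constants, but in general not with bounded ones. The last fact answers questions of Cuneo in the negative.

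## 1. Introduction

### Setting

Subshifts are one-sided, over finite alphabets, and factor maps are one-block, as in [Y1]. We write $y_1^n=y_1\dots y_n$ and $S_ng=\sum_{i<n}g\circ\sigma^i$. The set of words of length $n$ in $Y$ is $\mathcal L_n(Y)$.

Let $\mathcal F=\{\log f_n\}$ be a sequence of continuous functions on a subshift $X$. A measure $\mu$ is *Gibbs* for $\mathcal F$ if there is $C_0\ge1$ with

$$C_0^{-1}\le \frac{\mu[x_1^n]}{e^{-nP}f_n(x)}\le C_0\qquad(x\in X,\ n\ge1).\tag{1}$$

Here $P=P_X(\mathcal F)$ is the pressure. The measure is *weak Gibbs* if $C_0$ may be replaced by $e^{o(n)}$. A sequence $(\Psi_n)$ is *almost additive* if $\sup_{n,m}\|\Psi_{n+m}-\Psi_n-\Psi_m\circ\sigma^n\|_\infty<\infty$.

For a factor map $\pi:X\to Y$, put

$$G_n(y)=\sum_{u\in\mathcal L_n(X),\ \pi(u)=y_1^n}\ \sup_{[u]}f_n,\qquad \mathcal G=\{\log G_n\}.$$

The main theorem of Yayama [Y1, Theorem 3.1] assumes that $X$ has specification and that $\mathcal F$ is almost additive with bounded variation. It says that the image $\nu=\pi\mu$ of the invariant Gibbs measure is mixing, that it is the unique invariant Gibbs measure and unique equilibrium state for $\mathcal G$, and that $P_Y(\mathcal G)=P$. That paper ends by asking when $\mathcal G$ can be replaced by a continuous function.

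### Previous results

For sequences of functions, Feng [F] needs only weak specification, and Yayama [Y4] characterizes the existence of Gibbs measures on arbitrary subshifts. The best results I know for a single potential all require extra hypotheses.

* Piraino [P], extending [CU, KP], showed that images of Gibbs measures for Hölder, Walters or Bowen potentials on mixing shifts of finite type stay in the same class, provided $\pi$ is mixing in fibres.
* Cuneo [C] showed that every almost additive, or asymptotically additive, sequence equals $S_ng+o(n)$ uniformly, for some continuous $g$. Thus $\nu$ is weak Gibbs for a continuous function exactly when $\mathcal G$ is asymptotically additive. Yayama [Y2] gives criteria for this property, which can fail.
* Bounded error is known for almost additive sequences with bounded variation on mixing shifts of finite type if $g$ is allowed to be merely measurable, by Carrasco and Rodriguez Hertz [CR]. See also [Y3, CCCR].

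Cuneo [C, §4] asked whether, for almost additive sequences with bounded variation, the continuous function $g$ can be chosen with bounded error, or in the Bowen class. He also asked whether every quasi-Bernoulli measure is Gibbs for a continuous potential. Hölder potentials do not suffice [BKM, HS]. To my knowledge the continuous case has remained open.

### New results

For $g\in C(Y)$, define the Gibbs ratio

$$R_n(y)=\frac{\nu[y_1^n]}{\exp\big(S_ng(y)-nP_Y(g)\big)}.$$

**Theorem 1.** *Let $\pi:X\to Y$ be any factor map between subshifts. Suppose that $f_{n+m}\le e^Cf_n\cdot(f_m\circ\sigma^n)$ for some $C\ge0$ and all $n,m$. Let $\mu$ be an ergodic invariant Gibbs measure for $\mathcal F$, and let $\nu=\pi\mu$. Then there is $g\in C(Y)$ with the following properties.*

*(a) $P_Y(g)=P_X(\mathcal F)$, and $\nu$ is the unique equilibrium state of $g$.*

*(b) $\sup_{y\in Y}R_n(y)\le n^{1+o(1)}$.*

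*(c) There is $\gamma>0$ such that, for all $n\ge1$ and $K\ge1$,*
$$\nu\{y: K^{-1}\le R_n(y)\le K\}\ge1-2K^{-\gamma}.$$

*(d) The oscillation of $S_ng$ on each cylinder of length $n$ is at most $(1+o(1))\log n$.*

Theorem 1 contains Yayama's theorem. Under her hypotheses $\mu$ is mixing, by the theorem of Barreira and Mummert quoted in [Y1, §2]. So $\nu$ is mixing and Theorem 1 applies. Summing (1) over the lifts of a word gives

$$\log G_n(y)=\log\nu[y_1^n]+nP+O(1).\tag{2}$$

Thus $P_Y(\mathcal G)=P$ and $\nu$ is Gibbs for $\mathcal G$. By ergodicity it is the only invariant Gibbs measure. By (b), $\lim\frac1n\int\log G_n\,d\eta\le\int g\,d\eta$ for every invariant $\eta$, with equality at $\eta=\nu$. So (a) implies that $\nu$ is the unique equilibrium state of $\mathcal G$.

Property (a) alone can be arranged for any ergodic measure by convexity arguments [Ph], but these do not control the measures of cylinders. The new content is that (a)–(d) hold for the same function.

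**Theorem 2.** *(i) Let $(\Psi_n)$ be an almost additive sequence of continuous functions for a continuous map of a compact metric space. For every sequence $k_n\to\infty$ there is a continuous $g$ with $\|\Psi_n-S_ng\|_\infty\le k_n$ for all large $n$.*

*(ii) In the setting of Theorem 1, $\mathcal G$ is almost additive if and only if, for every sequence $K_n\to\infty$, the function $g$ can be chosen to satisfy in addition $K_n^{-1}\le R_n\le K_n$ on all of $Y$, for all large $n$.*

Part (i) replaces Cuneo's $o(n)$ by any unbounded rate. The next theorem shows that the rates in both theorems are sharp.

**Theorem 3.** *There are examples as follows. In both, $\mu$ is the Gibbs measure of a locally constant function on a mixing shift of finite type, and $Y$ is the full 2-shift.*

*(i) In the first, no $g\in C(Y)$ satisfies $\sup_yR_n(y)=O(n)$, and no $g\in C(Y)$ satisfies $\|\log R_n\|_\infty=o(n)$.*

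*(ii) In the second, $\mathcal G$ is almost additive, so that $\nu$ is quasi-Bernoulli, but $\nu$ is not Gibbs for any $g\in C(Y)$. Moreover, no continuous $g$ in the Bowen class satisfies $\|\log G_n-S_ng\|_\infty=o(n)$.*

By (i), the exponent $1$ in (b) is optimal, the term $o(1)$ is needed, and the exceptional set in (c) cannot be removed. Part (ii) answers Cuneo's questions negatively.

## 2. Approximation by Birkhoff sums

A *gauge* is a nondecreasing function $\rho:\mathbb N\to[1,\infty)$ such that $\rho(n)\to\infty$ and $\rho(n)/n$ is nonincreasing with limit $0$. Every increasing, concave, unbounded, sublinear function $[0,\infty)\to[1,\infty)$ restricts to a gauge.

Let $T$ be a continuous map of a compact metric space $Z$, and let $\nu$ be an invariant probability measure. We use the $T$-invariant norm

$$\|F\|_*=\sup_{k\in\mathbb N}\frac{\|F\|_{L^k(\nu)}}{k}\le\|F\|_\infty .$$

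A uniformly bounded sequence that converges in $L^2(\nu)$ also converges in this norm. Expanding the exponential and using $(k/e)^k\le k!\le k^k$ gives

$$\|F\|_*\le\int e^{|F|}d\nu,\qquad\quad \|F\|_*\le A\ \Longrightarrow\ \int e^{|F|/(2eA)}d\nu\le2.\tag{3}$$

**Proposition 4.** *Let $\rho$ be a gauge and let $\alpha_n,\beta_n\in[0,\rho(n)]$. Suppose that $\Psi_n\in C(Z)$ satisfy*

$$-\alpha_n\le\Psi_{n+m}-\Psi_n-\Psi_m\circ T^n\le\beta_n\qquad(n,m\ge1).$$

*Then there is $g\in C(Z)$ such that, uniformly on $Z$,*

$$-\alpha_n-o(\rho(n))\le S_ng-\Psi_n\le\beta_n+o(\rho(n)),\tag{4}$$

*and such that, for every $n\ge1$ and $F\in C(Z)$,*

$$\|S_ng-F\|_*\le4+\limsup_{m\to\infty}\|\Psi_{n+m}-\Psi_m\circ T^n-F\|_*.\tag{5}$$

We make a telescoping series converge by replacing its terms with their time averages. This idea underlies Cuneo's proof [C]. The additional device here is to exchange approximations in small fractions at widely separated scales, which produces the error $o(\rho(n))$.

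*Proof.* **Step 1: approximation up to a finite time.** Put

$$a_m=\Psi_{m+1}-\Psi_m\circ T,\qquad q_N=\frac1N\sum_{m=1}^Na_m.$$

These functions are bounded in absolute value by $B=\|\Psi_1\|_\infty+\rho(1)$. We have

$$\Psi_{n+m}-\Psi_m\circ T^n=\sum_{i=0}^{n-1}a_{m+n-1-i}\circ T^i.$$

Shifting the index $m$ by at most $n$ changes the average defining $q_N$ by at most $2Bn/N$. Therefore

$$\Big\|S_nq_N-\frac1N\sum_{m=1}^N(\Psi_{n+m}-\Psi_m\circ T^n)\Big\|_\infty\le\frac{2Bn^2}N.\tag{6}$$

Let $Q(L)$ be the convex hull of $\{q_N:N\ge2BL^2\}$. These sets decrease as $L$ increases, and (6) gives

$$-\alpha_n-1\le S_nq-\Psi_n\le\beta_n+1\qquad(q\in Q(L),\ 1\le n\le L).\tag{7}$$

**Step 2: choice of scales.** Choose integers $1=L_1<L_2<\cdots$ with

$$\rho(L_{j+1})\ge2\rho(L_j),\qquad\frac{\rho(L_{j+1})}{L_{j+1}}\le\frac{\rho(L_j)}{2L_j}.\tag{8}$$

Let $\psi$ be the weak limit in $L^2(\nu)$ of a subsequence of $(q_N)$. By Mazur's lemma, $\psi$ is in the $L^2$-closure of every $Q(L)$, hence in its $\|\cdot\|_*$-closure. Choose

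$$\xi_j\in Q(L_j)\quad\text{with}\quad\|\xi_j-\psi\|_*\le2^{-j}/L_j.$$

Split $\mathbb N$ into consecutive intervals $J_1,J_2,\dots$ with $|J_k|=k$. Put $\Xi_k=\frac1k\sum_{j\in J_k}\xi_j$. For $j\in J_k$, put

$$\lambda_j=1/k,\qquad d_j=\Xi_{k+1}-\xi_j.$$

Let $M_r=\Xi_1+\sum_{j\le r}\lambda_jd_j$. If $r\in J_k$, telescoping gives

$$M_r=\frac1k\sum_{j\in J_k,\ j>r}\xi_j+\frac{\#\{j\in J_k:j\le r\}}k\,\Xi_{k+1}.$$

This is a convex combination of functions $\xi_j$ with $j>r$. Hence $M_r\in Q(L_{r+1})$.

**Step 3: definition of $g$.** Put

$$\bar d_j=\frac{S_{L_j}d_j}{L_j},\qquad u_j=\frac1{L_j}\sum_{i=0}^{L_j-1}S_id_j,$$

so that $d_j-\bar d_j=u_j-u_j\circ T$. The function $d_j$ is a difference of two elements of $Q(L_j)$. So (7) gives $\|S_id_j\|_\infty\le4\rho(L_j)$ for $i\le L_j$. Also $\|d_j\|_*\le2^{1-j}/L_j$. It follows that

$$\|\bar d_j\|_\infty\le\frac{4\rho(L_j)}{L_j},\qquad\|u_j\|_\infty\le4\rho(L_j),\qquad\|u_j\|_*\le2^{1-j}.\tag{9}$$

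By (8), the series

$$g=\Xi_1+\sum_{j\ge1}\lambda_j\bar d_j$$

converges uniformly, so $g$ is continuous. For all $n$ and $r$,

$$S_ng-S_nM_r=-\sum_{j\le r}\lambda_j(u_j-u_j\circ T^n)+\sum_{j>r}\lambda_jS_n\bar d_j.\tag{10}$$

**Step 4: the estimates.** Given $n$, take $r$ with $L_r\le n<L_{r+1}$. By (8) and the monotonicity properties of a gauge,

$$\rho(L_j)\le2^{j-r}\rho(n)\quad(j\le r),\qquad \frac{n\rho(L_j)}{L_j}\le2^{r+1-j}\rho(n)\quad(j>r).$$

So (9) and (10) give

$$\|S_ng-S_nM_r\|_\infty\le8\rho(n)\sum_{j\ge1}\lambda_j2^{-|j-r|}.$$

The right side is $o(\rho(n))$ because $\lambda_j\to0$. Applying (7) to $M_r\in Q(L_{r+1})$ proves (4).

Now fix $n$ and let $r\to\infty$ in (10). The first sum has $\|\cdot\|_*$-norm at most $4$, and the second tends to $0$ uniformly. By convexity of the norm and (6),

$$\limsup_r\|S_nM_r-F\|_*\le\limsup_N\|S_nq_N-F\|_*\le\limsup_m\|\Psi_{n+m}-\Psi_m\circ T^n-F\|_*.$$

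This proves (5). ∎

## 3. Proof of Theorem 1

By (1), $\mu[uv]\le e^c\mu[u]\mu[v]$, where $c=C+3\log C_0\ge0$. Summing over lifts gives the same inequality for $\nu$. Also, $\nu$ is ergodic and has full support. Write $\varphi(w)=\log\nu[w]$ and $\varphi_n(y)=\varphi(y_1^n)$. For every word $uv$ of $Y$,

$$\varphi(uv)\le\varphi(u)+\varphi(v)+c.\tag{11}$$

We use nothing else about $\nu$. We shall construct $g$ with $P_Y(g)=0$. Adding the constant $P$ then gives the theorem and does not change $R_n$.

Proposition 4 cannot be applied to $(\varphi_n)$, because (11) has no reverse inequality. We first replace $\varphi$ by a superadditive envelope.

### 3.1. The envelope

For $t\ge0$ put

$$\omega(t)=b+\log(t+3)+2\log\log(t+3),\qquad p(t)=e^{-\omega(t)}.$$

Choose $b\ge0$ so that $\sum_{n\ge1}p(n)\le1/32$. The function $p$ is decreasing and $p(t/2)\le8p(t)$. Hence its convolution square on $\mathbb N$ satisfies

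$$(p*p)(n)=\sum_{i=1}^{n-1}p(i)p(n-i)\le2p(n/2)\sum_{i\ge1}p(i)\le\tfrac12p(n).$$

By induction, $p^{*k}\le2^{1-k}p$.

For a word $w$ of $Y$, define

$$\Psi(w)=\max_{w=w_1\cdots w_k}\ \sum_{i=1}^k\big(\varphi(w_i)-\omega(|w_i|)\big).$$

The maximum is over all factorizations into any number of nonempty words. As in two-part coding, the penalty $\omega$ is the cost of describing the length of a piece. Fix an optimal factorization of each $w$, and let $\kappa(w)$ be its number of pieces. Put $\Psi_n(y)=\Psi(y_1^n)$ and $\kappa_n(y)=\kappa(y_1^n)$.

**Lemma 5.** *For all words $w$ and $uv$ of $Y$, with $u,v$ nonempty, and all $n\geq1$,*

$$\Psi(w)\ge\varphi(w)-\omega(|w|),\tag{12}$$

$$\sum_{w\in\mathcal L_n(Y)}(3/2)^{\kappa(w)}e^{\Psi(w)}\le6p(n)\le1,\tag{13}$$

$$0\le\Psi(uv)-\Psi(u)-\Psi(v)\le c+\omega(|u|).\tag{14}$$

*Proof.* The factorization with one piece gives (12).

For (13), bound the term of the optimal factorization by the sum over all factorizations. The $\nu$-measures of the words of any given length add up to $1$. So the left side is at most

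$$\sum_{k\ge1}(3/2)^kp^{*k}(n)\le2p(n)\sum_{k\ge1}(3/4)^k=6p(n).$$

Concatenating factorizations gives the lower bound in (14). For the upper bound, take an optimal factorization of $uv$. If it has a cut between $u$ and $v$, then $\Psi(uv)\le\Psi(u)+\Psi(v)$. Otherwise one piece is $zz'$, with $z$ a nonempty suffix of $u$ and $z'$ a nonempty prefix of $v$. By (11) and the monotonicity of $\omega$,

$$\varphi(zz')-\omega(|zz'|)\le\big(\varphi(z)-\omega(|z|)\big)+\big(\varphi(z')-\omega(|z'|)\big)+c+\omega(|u|).$$

Splitting this piece gives factorizations of $u$ and $v$, and proves the bound. ∎

Apply Proposition 4 to $(\Psi_n)$ and $\nu$, with $\alpha_n=0$ and $\beta_n=\rho(n)=c+\omega(n)$. Since $\omega(n)=(1+o(1))\log n$, we obtain $g\in C(Y)$ satisfying (5) and

$$\Psi_n-o(\log n)\le S_ng\le\Psi_n+(1+o(1))\log n.\tag{15}$$

### 3.2. Pressure and the uniform bounds

For an invariant measure $\eta$, write $H_n(\eta)=-\sum_{w\in\mathcal L_n(Y)}\eta[w]\log\eta[w]$. Its entropy is $h(\eta)=\lim H_n(\eta)/n=\inf H_n(\eta)/n$.

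By (13) and (15), $\sum_{w\in\mathcal L_n(Y)}\sup_{[w]}e^{S_ng}$ grows at most polynomially. So $P_Y(g)\le0$. By (12) and (15),

$$\varphi_n-S_ng\le(1+o(1))\log n.\tag{16}$$

Integrating against $\nu$ and dividing by $n$ gives $h(\nu)+\int g\,d\nu\ge0$. By the variational principle, $P_Y(g)=0$ and $\nu$ is an equilibrium state of $g$.

Thus $\log R_n=\varphi_n-S_ng$, and (16) is (b). Property (d) follows from (15), since $\Psi_n$ is constant on cylinders of length $n$.

### 3.3. Uniqueness

Let $\eta$ be any equilibrium state of $g$, so that $\int g\,d\eta=-h(\eta)$. Jensen's inequality and (13) give

$$H_n(\eta)+\int\Psi_n\,d\eta+\log(3/2)\int\kappa_n\,d\eta\le0.$$

We have $H_n(\eta)\ge nh(\eta)$, and $\int\Psi_n\,d\eta=-nh(\eta)+O(\log n)$ by (15). Hence

$$\int\kappa_n\,d\eta=O(\log n).\tag{17}$$

Fix $N$. Put $\theta_N=(\varphi_N+c)/N$ and $A_N=c+N\|\theta_N\|_\infty$. We claim that

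$$\varphi_n\le S_n\theta_N+A_N\qquad(n\ge1).\tag{18}$$

For each residue $r$ modulo $N$, cut $y_1^n$ into the blocks $y_{i+1}\dots y_{i+N}$ with $i\equiv r$ and $0\le i\le n-N$, and at most two remaining pieces. By (11) and $\varphi\le0$,

$$\varphi_n\le c+\sum_{0\le i\le n-N,\ i\equiv r}(\varphi_N\circ\sigma^i+c).$$

Averaging over $r$ proves (18).

Apply (18) to each piece of the optimal factorization of $y_1^n$. This gives $\Psi_n\le S_n\theta_N+A_N\kappa_n$. Integrate against $\eta$, divide by $n$, and use (15) and (17). We obtain

$$-h(\eta)=\int g\,d\eta\le\int\theta_N\,d\eta\qquad(N\ge1).\tag{19}$$

Consequently, for every $N$,

$$\sum_{w\in\mathcal L_N(Y)}\eta[w]\log\frac{\eta[w]}{\nu[w]}=-H_N(\eta)-\int\varphi_N\,d\eta\le-H_N(\eta)+Nh(\eta)+c\le c.$$

So the $\nu$-martingale $\eta[y_1^N]/\nu[y_1^N]$ is bounded in $L\log L$, and is therefore uniformly integrable. It follows that $\eta\ll\nu$. Since $\eta$ is invariant and $\nu$ is ergodic, $\eta=\nu$. This proves (a).

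### 3.4. Gibbs bounds independent of $n$

Put $\Delta_{n,m}=\varphi_{n+m}-\varphi_n-\varphi_m\circ\sigma^n$. Then $\Delta_{n,m}\le c$, and

$$\int e^{-\Delta_{n,m}}d\nu=\sum_{uv\in\mathcal L_{n+m}(Y),\ |u|=n}\nu[u]\nu[v]\le1.$$

So $\|\Delta_{n,m}\|_*\le e^c+1$ by (3).

Put $E_n=\Psi_n-\varphi_n+\omega(n)$. By (12) and (13), $E_n\ge0$ and $\int e^{E_n}d\nu\le6$. So $\|E_n\|_*\le6$. Now

$$\Psi_{n+m}-\Psi_m\circ\sigma^n-\varphi_n=\Delta_{n,m}+E_{n+m}-E_m\circ\sigma^n-\big(\omega(n+m)-\omega(m)\big).$$

The last bracket tends to $0$ as $m\to\infty$. Hence (5), with $F=\varphi_n$, gives

$$\|\log R_n\|_*\le A:=e^c+17\qquad\text{for every }n.$$

By (3) and Markov's inequality, (c) holds with $\gamma=1/(2eA)$. This completes the proof of Theorem 1. ∎

**Remark.** The proof applies to every ergodic invariant measure satisfying (11), regarded as a measure on its support. This includes the equilibrium states of the quasi-multiplicative subadditive potentials of [F].

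## 4. Proof of Theorem 2

**(i)** Let $A\ge1$ be an almost additivity constant. Choose $0=t_0<t_1<\cdots$ so that $t_{i+1}-t_i$ increases to infinity, and $k_n\ge A+i+1$ whenever $i\ge1$ and $n\ge t_i$. Let $\rho$ be piecewise linear with $\rho(t_i)=A+i$. It is a gauge, and $\rho(n)\le k_n$ for $n\ge t_1$. Proposition 4 with $\alpha_n=\beta_n=A$ gives

$$\|S_ng-\Psi_n\|_\infty\le A+o(\rho(n))=o(k_n).$$

**(ii)** Suppose $\mathcal G$ is almost additive. By (2), so is $(\varphi_n)$. Apply the construction in (i) to $(\varphi_n)$ and $\nu$, with $k_n=\min(\log K_n,\log n)$. It gives $\|\varphi_n-S_ng\|_\infty=o(k_n)$.

It follows that $P_Y(g)=0$ and that $\nu$ is an equilibrium state. The bounds $K_n^{-1}\le R_n\le K_n$ for large $n$ follow too, as do (b) and (d). For any equilibrium state $\eta$, (19) now follows directly from (18), so $\eta=\nu$ as in §3.3. Finally, (5) gives $\|\log R_n\|_*\le4+\sup_m\|\Delta_{n,m}\|_*\le e^c+5$, which gives (c). Now add $P$ to $g$.

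Conversely, suppose $\mathcal G$ is not almost additive. By (2),

$$\delta(n)=\max_{i+j\le n}\|\Delta_{i,j}\|_\infty$$

increases to infinity. Take $\log K_n=\sqrt{\delta(n)}$. For any $g$ we have

$$\Delta_{i,j}=\log R_{i+j}-\log R_i-\log R_j\circ\sigma^i.$$

If $K_n^{-1}\le R_n\le K_n$ for all large $n$, then $\delta(n)\le3\sqrt{\delta(n)}+O(1)$. This is impossible. ∎

## 5. Proof of Theorem 3

### 5.1. The constant $O(n)$ is impossible

We use a classical two-to-one factor, usually attributed to Furstenberg. Its failure to be Gibbsian is known [LMV]. The new point is the quantitative bound (21).

Let $\mu$ be the Bernoulli measure on $\{\pm1\}^{\mathbb N}$ with $\mu[+]=0.9$. Let $Y=\{\pm1\}^{\mathbb N}$ and $\pi(x)_i=x_ix_{i+1}$. In the 2-block presentation of the domain, $\pi$ is one-block and $\mu$ is Gibbs for a locally constant function. Write $\bar w$ for $w$ with all signs reversed. If $y=\pi(x)$, then

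$$\nu[y_1^n]=\mu[x_1^{n+1}]+\mu[\overline{x_1^{n+1}}]\ge\tfrac1{10}\max\big(\mu[x_1^n],\mu[\overline{x_1^n}]\big).\tag{20}$$

Let $g\in C(Y)$, normalized so that $P_Y(g)=0$, and put $K_n=\sup_yR_n(y)$. We prove that

$$\sum_{n=L}^{L^2}\frac1{K_n}\le20\qquad\text{for all large }L.\tag{21}$$

This rules out $K_n=O(n)$, since $\sum_{n=L}^{L^2}1/n\ge\log L$.

**A family of words.** For $L\le n\le L^2$, let $W_n$ be the set of words of length $n$ in which every nonempty prefix, every nonempty suffix, and every subword of length at least $L$ has positive sum.

The random walk with these steps stays positive forever with probability $0.9-0.1=0.8$. By Chernoff's bound, a word of length $\ell$ has nonpositive sum with probability at most $0.6^\ell$. So, for large $L$,

$$\sum_{w\in W_n}\mu[w]\ge1-0.2-0.2-L^4\,0.6^L\ge\tfrac12.$$

Let $W=\bigcup_{n=L}^{L^2}W_n$.

**Unique decoding.** A word has at most one representation as an alternating concatenation $w_1\bar w_2w_3\bar w_4\cdots$ with all $w_i\in W$. Indeed, suppose two representations have first pieces $w_1$ and $w_1'=w_1z$, with $z$ nonempty. There are two cases.

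* If $z$ is a prefix of $\bar w_2$, its sum is negative. This is impossible, because $z$ is a suffix of $w_1'$.
* Otherwise $\bar w_2$ is a subword of $w_1'$ of length at least $L$ with negative sum. This is also impossible.

So $w_1=w_1'$. Delete this piece, reverse the signs, and use induction.

**Counting.** For such a concatenation $x$, of length $N$, put $y=\pi(x{+}{+}{+}\cdots)$. Different words $x$ give different words $y_1^N$, because $x_i=y_ix_{i+1}$ and $x_{N+1}=+$. Applying (20) to each piece gives

$$e^{S_Ng(y)}\ge\prod_i\frac{\mu[w_i]}{10K_{|w_i|}}.$$

Let $Z_N=\sum_{w\in\mathcal L_N(Y)}\sup_{[w]}e^{S_Ng}$. For $0<t<1$ we get

$$\sum_{N\ge1}Z_Nt^N\ge\sum_{k\ge1}\Big(\sum_{n=L}^{L^2}\frac{t^n}{20K_n}\Big)^k.$$

The left side is finite because $P_Y(g)=0$. So the bracket is less than $1$, and letting $t\to1$ proves (21).

**Failure of the weak Gibbs property.** Take $u=(+)^{n-1}(-)$ and $v=(+)^n$. By (20),

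$$\nu[uv]=0.09^n,\qquad\nu[u]\nu[v]\ge0.09\cdot0.81^n.$$

Hence, for every $g$,

$$\|\log R_{2n}\|_\infty+2\|\log R_n\|_\infty\ge\|\Delta_{n,n}\|_\infty\ge n\log9+\log0.09.$$

So $\|\log R_n\|_\infty$ is not $o(n)$. This proves (i).

### 5.2. A quasi-Bernoulli measure with no continuous Gibbs potential

Let $X\subset\{1,a,b\}^{\mathbb N}$ be the mixing shift of finite type with allowed transitions

$$11,\quad1a,\quad ab,\quad ba,\quad a1,\quad b1.$$

Let $\mu$ be the invariant Gibbs measure of $f=(\log2)\mathbf 1_{[a1]}$, and put $f_n=e^{S_nf}$. Let $\pi(1)=1$ and $\pi(a)=\pi(b)=0$. Then $Y=\{0,1\}^{\mathbb N}$.

Let $\chi(w)$ count the occurrences in $w$ of words $10^k1$ with $k$ odd, and put $\chi_n(y)=\chi(y_1^n)$. Every word of $Y$ has one or two lifts. A run of zeros that follows a $1$ lifts to $abab\cdots$, and this ends in $a$ exactly when its length is odd. Each end of a word contributes at most one further factor $2$. Thus

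$$2^{\chi_n}\le G_n\le8\cdot2^{\chi_n}.\tag{22}$$

Also $0\le\chi(uv)-\chi(u)-\chi(v)\le1$. So $\mathcal G$ is almost additive. By (2), $\nu[uv]/(\nu[u]\nu[v])$ is bounded away from $0$ and $\infty$; that is, $\nu$ is quasi-Bernoulli.

Suppose $\nu$ were Gibbs for a continuous function. By (2) and (22), an affine rescaling $\phi\in C(Y)$ of that function would satisfy

$$\|S_n\phi-\chi_n\|_\infty\le B\qquad(n\ge1)\tag{23}$$

for some $B$. We show that no continuous $\phi$ satisfies (23).

Evaluating (23) at $0^\infty$ gives $\phi(0^\infty)=0$. Let $V(t)$ be the largest oscillation of $\phi$ on a cylinder of length $t$. Then $V(t)\to0$. Choose positive even integers $n_1,n_2,\dots$ successively so that

$$(\ell_i+1)V(n_i)\le2^{-i},\qquad\text{where }\ \ell_i=1+\sum_{j<i}(n_j+2).$$

Start with the word $w=10^{n_1}10^{n_2}\cdots10^{n_k}1$, for which $\chi(w)=0$. For $i=1,\dots,k$ in turn, insert one zero at the start of the $i$-th run. Consider the effect of the $i$-th insertion on $S_{|w|}\phi(w0^\infty)$, where $w$ denotes the current word.

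* The terms after the inserted symbol do not change.
* The new term has absolute value at most $V(n_i)$, because $\phi(0^\infty)=0$.
* Each of the $\ell_i$ earlier terms changes by at most $V(n_i)$, because the old and new points agree in at least their first $n_i$ symbols.

So the $k$ insertions change the Birkhoff sum by at most $\sum_i2^{-i}\le1$ in total. They change $\chi$ from $0$ to $k$. By (23), $k\le2B+1$ for every $k$, a contradiction.

Finally, suppose a continuous Bowen function $g$ satisfies $\|\log G_n-S_ng\|_\infty=o(n)$, and put $\phi=g/\log2$. For every word $w$, (22) gives

$$S_{|w|}\phi(w^\infty)=\lim_{k\to\infty}\frac{\chi(w^k)}k\in[\chi(w),\chi(w)+1].$$

The Bowen property says that the oscillation of $S_n\phi$ on cylinders of length $n$ is bounded independently of $n$. So (23) holds, which we have shown to be impossible. This proves (ii). ∎

This example lies in the exceptional three-symbol case left open in [Y3, §4], where only a Borel potential was constructed. It shows that a continuous one need not exist there.

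## References

[BKM] B. Bárány, A. Käenmäki, I. D. Morris, *Domination, almost additivity, and thermodynamic formalism for planar matrix cocycles*, Israel J. Math. 239 (2020).

[C] N. Cuneo, *Additive, almost additive and asymptotically additive potential sequences are equivalent*, Comm. Math. Phys. 377 (2020); arXiv:1909.08643.

[CCCR] S. Cantrell, P. D. Carrasco, E. Corso, F. Rodriguez Hertz, *The moduli space of quasimorphisms on subshifts and its pressure geometry*, arXiv:2610.26778.

[CR] P. D. Carrasco, F. Rodriguez Hertz, *Thermodynamic formalism for quasimorphisms: bounded cohomology and statistics*, arXiv:2504.06054.

[CU] J.-R. Chazottes, E. Ugalde, *On the preservation of Gibbsianness under symbol amalgamation*, arXiv:0907.0528.

[F] D.-J. Feng, *Equilibrium states for factor maps between subshifts*, Adv. Math. 226 (2011); arXiv:0909.4250.

[HS] C. E. Holanda, E. Santana, *A Livšic-type theorem and some regularity properties for nonadditive sequences of potentials*, arXiv:2307.11322.

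[KP] T. Kempton, M. Pollicott, *Factors of Gibbs measures for full shifts*, in London Math. Soc. Lecture Note Ser. 385 (2011).

[LMV] J. Lőrinczi, C. Maes, K. Vande Velde, *Transformations of Gibbs measures*, Probab. Theory Related Fields 112 (1998).

[P] M. Piraino, *Single site factors of Gibbs measures*, arXiv:1905.03803.

[Ph] R. R. Phelps, *Unique equilibrium states*, in Dynamics and Randomness, Kluwer (2002).

[Y1] Y. Yayama, *On factors of Gibbs measures for almost additive potentials*, arXiv:1309.7703.

[Y2] Y. Yayama, *Relative pressure functions and their equilibrium states*, arXiv:2109.02180.

[Y3] Y. Yayama, *On Gibbs measures for almost additive sequences associated to some relative pressure functions*, arXiv:2402.10199.

[Y4] Y. Yayama, *Existence of Gibbs measures for sequences of continuous functions*, arXiv:2605.28957.
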